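# Beyond the second eigenvalue: the conformal spectrum of the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that two equal round spheres maximize the second nonzero Laplace eigenvalue in the round conformal class of $S^m$. We strengthen this to a sharp bound on the harmonic mean of $\lambda_2,\dots,\lambda_{m+2}$, as one case of an explicit inequality valid at every index. We then determine the supremum of the $k$-th eigenvalue asymptotically as $m\to\infty$, for all $k\le m$ and for $k=\lceil m^\beta\rceil$ with any $\beta\ge0$. Finally, for $m\ge 20$ we show that $k$ equal spheres are optimal only when $k\le2$.

## 1. Introduction

Let $g_0$ be the unit round metric on $S^m$ and $\sigma_m$ its volume. Eigenvalues are indexed from $\lambda_0=0$. Put
$$\bar\lambda_k(g)=\lambda_k(g)\operatorname{Vol}(g)^{2/m},\qquad \Lambda_k(m)=\sup_{g\in[g_0]}\bar\lambda_k(g).$$

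### Previous results

Hersch [H] and El Soufi–Ilias [EI] proved that $\Lambda_1(m)=m\sigma_m^{2/m}$. This tends to $2\pi e$ as $m\to\infty$. Following Nadirashvili [N], Girouard–Nadirashvili–Polterovich [GNP] and Petrides [P], Kim [Kim] proved
$$\bar\lambda_2(g)<m(2\sigma_m)^{2/m}\qquad(g\in[g_0]).\tag{1.1}$$
Colbois and El Soufi [CE] proved
$$\Lambda_{k+1}(m)^{m/2}\ge\Lambda_k(m)^{m/2}+m^{m/2}\sigma_m.\tag{1.2}$$
Hence $\Lambda_k(m)\ge m(k\sigma_m)^{2/m}$, the value for $k$ equal disjoint spheres, and (1.1) is sharp. For $m=2$, Karpukhin, Nadirashvili, Penskoi and Polterovich [KNPP] showed that this lower bound is an equality for every $k$.

Inequality (1.1) has since been extended in two directions.

* Eddaoudi [E] bounded the harmonic mean of $\bar\lambda_2,\dots,\bar\lambda_{m+2}$ by $K_m\,m(2\sigma_m)^{2/m}$, where $K_2=1$ but $K_m>1$ for $m\ge3$. Wang and Zeng [WZ] removed the corresponding loss for $\bar\lambda_1,\dots,\bar\lambda_{m+1}$.
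* Eddaoudi and Girouard [EG], after Karpukhin–Stern [KS] for surfaces, proved $\bar\lambda_2\le m(2V_c)^{2/m}$ on closed manifolds. Here $V_c$ is the Li–Yau conformal volume.

For general $k$, Korevaar [Kor] and Kokarev [Kok] give bounds $C(m)k^{2/m}$ on the sphere, with non-sharp constants. Vinokurov [V] proves that maximizers exist up to bubbling. I know of no exact value or sharp asymptotic formula for $\Lambda_k(m)$ with $k,m\ge3$.

### New results

**Theorem 1.** *For all $m\ge2$, $k\ge1$ and $g\in[g_0]$,*
$$\frac1{m+1}\sum_{j=k}^{k+m}\frac1{\bar\lambda_j(g)}\ \ge\ \frac{1}{m\,(2^{k-1}\sigma_m)^{2/m}},\tag{1.3}$$
*and the inequality is strict for $k\ge2$. Moreover, on every closed connected $m$-manifold,*
$$\bar\lambda_k(M,g)\le m\big(2^{k-1}V_c(M,[g])\big)^{2/m}.\tag{1.4}$$

For $k=2$, (1.3) implies Kim's theorem, removes the factor $K_m$ from [E], and is sharp by (1.2). In dimensions $m\ge3$, (1.3) is new for every $k\ge2$, and (1.4) is new for every $k\ge3$.

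The main result gives the sharp constants in high dimension.

**Theorem 2.** *As $m\to\infty$, the following hold.*

*(a) Uniformly for $1\le k\le m$,*
$$\Lambda_k(m)=2\pi e\cdot2^{k/m}+o(1).$$

*(b) For each fixed integer $\ell\ge1$ and $0<\epsilon\le1$, uniformly for $m^{\ell-1}\le k\le m^{\ell-\epsilon}$,*
$$\Lambda_k(m)=2\pi e\,\ell+o(1).$$

*In particular, $\Lambda_{\lceil m^\beta\rceil}(m)\to2\pi e(\lfloor\beta\rfloor+1)$ for every real $\beta\ge0$.*

One might hope to replace $2^{k-1}$ by $k$ in the bound for $\bar\lambda_k$, as in dimension two. For $m\ge4$ the round metric rules this out at $k=m+2$. We show that in high dimension it fails already at $k=3$.

**Theorem 3.** *If $m\ge20$ and $k\ge3$, then $\Lambda_k(m)>m(k\sigma_m)^{2/m}$. In particular,*
$$m(3\sigma_m)^{2/m}<\Lambda_3(m)\le m(4\sigma_m)^{2/m}.$$

We do not find the exact value of $\Lambda_3(m)$, and we do not decide whether three spheres are optimal for $3\le m\le19$.

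### Notation and one tool

We write $\sigma$ for the round probability measure on $S^m$, and $\omega_j$ for the volume of the unit ball of $\mathbb R^j$. For $|a|<1$, let
$$\tau_a(y)=a+\frac{(1-|a|^2)(y+a)}{|y+a|^2}.$$
This is a Möbius transformation of the unit sphere.

**Hersch's lemma** ([H]; [L, Corollary 5]). *For a finite nonzero Borel measure $\mu$ without atoms on a unit sphere, there is a unique $a$ with $\int\tau_a\,d\mu=0$. It depends continuously on $\mu$ under weak convergence of such measures.*

## 2. Iterated folding: proof of Theorem 1

The papers [N, GNP, P, Kim] use one fold to obtain one extra orthogonality condition. We show that $r$ folds give $r$ conditions.

**Proposition 4.** *Let $\varphi:M\to S^{n-1}\subset\mathbb R^n$ be a conformal immersion of a closed manifold, and let $f_1,\dots,f_r\in L^2(M)$. There is a Lipschitz map $u:M\to S^{n-1}$ such that:*

1. *$\int u\,dv_g=0$ and $\int uf_i\,dv_g=0$ for all $i$;*
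2. *$M$ is partitioned into at most $2^r$ Borel sets $E_\alpha$, and $u=\gamma_\alpha\circ\varphi$ on $E_\alpha$ for some Möbius map $\gamma_\alpha$;*
3. *either one set suffices, or $u$ omits an open subset of $S^{n-1}$.*

*Proof.* The case $r=0$ is Hersch's lemma, so let $r\ge1$.

**One fold.** Let $W$ be an $n$-dimensional Euclidean space with unit sphere $S(W)$. For $p\in S(W)$ and $0\le s<1$, define $F_{p,s}(y)=y$ if $y\cdot p\le s$, and otherwise
$$F_{p,s}(y)=\frac{(1-s^2)y-2(y\cdot p-s)p}{1-2s\,y\cdot p+s^2}.$$
The last expression is conformal reflection in $\{y\cdot p=s\}$. Put $F_{p,1}=\mathrm{id}$.

Let $e\perp W$ be a unit vector, and let $W'$ be a linear hyperplane in $W\oplus\mathbb Re$. Choose a unit normal $\xi=\sqrt{1-s^2}\,p+se$ to $W'$ with $s\in[0,1]$. The map
$$I_\xi y=y-\frac{y\cdot\xi}{1+s}(e+\xi)$$
is an isometry from $W$ to $W'$. Set
$$\Phi_{W,W'}=I_\xi\circ F_{p,s}:S(W)\to S(W').$$

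There is a choice of normal only when $s=0$. If $R_p$ denotes reflection in $p^\perp$, then $F_{-p,0}=R_pF_{p,0}$ and $I_{-p}R_p=I_p$. So $\Phi_{W,W'}$ is well defined.

The map $\Phi_{W,W'}$ is at most two-to-one, and it is jointly continuous in $(W,W',y)$ where $s<1$. Along a convergent sequence with $s\to1$, pass to a subsequence on which $p$ converges. The maps then converge to the identity locally uniformly away from the limit of $p$.

**A tower of folds.** Let $W_0=\mathbb R^n\subset\mathbb R^{n+r}$. Let $\mathcal B$ be the set of sequences $b=(W_1,\dots,W_r)$ in which $W_j$ is a hyperplane of $W_{j-1}\oplus\mathbb Re_{n+j}$. This is an iterated $\mathbb{RP}^n$-bundle, hence a closed manifold of dimension $nr$. The spaces $W_r$ form a rank $n$ vector bundle $\mathcal W$ over $\mathcal B$. Put
$$u_b=\Phi_{W_{r-1},W_r}\circ\dots\circ\Phi_{W_0,W_1}\circ\varphi.$$
All these maps have finite fibres. If $b_i\to b$, the continuity properties above show that a subsequence of $u_{b_i}$ converges to $u_b$ outside a finite set. Thus $b\mapsto u_b$ is continuous into $L^2$.

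Apply Hersch's lemma to $(u_b)_*v_g$ on $S^{n+r-1}$. This gives a continuous function $a(b)$. By uniqueness and reflection in $W_r$, we have $a(b)\in W_r$. Therefore $\hat u_b=\tau_{a(b)}\circ u_b$ has mean zero and takes values in $S(W_r)$. It follows that
$$b\longmapsto\Big(\int\hat u_bf_i\,dv_g\Big)_{i=1}^r\tag{2.1}$$
is a continuous section of the rank $nr$ bundle $\mathcal W^{\oplus r}$.

**Every section vanishes.** Consider the section whose $i$-th component is the orthogonal projection of $e_{n+i}$ onto $W_r$. It vanishes exactly when $W_r=W_0$. By descending induction, this forces $W_j=W_0$ for all $j$. So the section has exactly one zero.

Near this zero, $\mathcal B$ has coordinates $(a_1,\dots,a_r)\in(\mathbb R^n)^r$ given by
$$W_j=\Big\{y+\sum_{i\le j}(a_i\cdot y)e_{n+i}:y\in\mathbb R^n\Big\}.$$
Trivialize $\mathcal W$ by taking inner products with the vectors $e_l+\sum_i(a_i\cdot e_l)e_{n+i}$, $1\le l\le n$. The section then becomes the identity map of $(\mathbb R^n)^r$, so its zero is transverse.

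The mod 2 Euler number of $\mathcal W^{\oplus r}$ is therefore $1$, and (2.1) vanishes at some $b$. Identify $W_r$ isometrically with $\mathbb R^n$ and take $u=\hat u_b$. Property 1 holds by construction. Each fold at most doubles the number of pieces, which gives property 2. If some fold is nontrivial, the last nontrivial fold omits a cap, which gives property 3. ∎

*Proof of Theorem 1.* Apply Proposition 4 to eigenfunctions $f_1,\dots,f_{k-1}$. Almost everywhere on $E_\alpha$ we have $du=d(\gamma_\alpha\circ\varphi)$. Hence $u^*g_0=s^2g$ almost everywhere, for some function $s\ge0$. Summing the Rayleigh inequalities over the components of $u$ and using Hölder's inequality gives
$$\bar\lambda_k\le m\Big(\int s^mdv_g\Big)^{2/m}\le m\Big(2^{k-1}\sup_\gamma\operatorname{Vol}\big((\gamma\circ\varphi)^*g_0\big)\Big)^{2/m}.$$
By definition, $V_c$ is the infimum of the last supremum over $\varphi$ and $n$. This proves (1.4).

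For (1.3) we add the matrix comparison of Wang and Zeng [WZ]. Take $\varphi=\mathrm{id}$ and $n=m+1$. Scale $g$ to have volume $2^{k-1}\sigma_m$, and let $\mu$ be its normalized volume measure. Then
$$u_*(s^m\mu)=2^{1-k}\sum_\alpha\mathbf 1_{\gamma_\alpha(E_\alpha)}\,\sigma\le\sigma.\tag{2.2}$$
The mass and energy matrices of the components of $u$ are
$$B=\int uu^Td\mu,\qquad A=\int s^2(I-uu^T)\,d\mu.$$
Both are positive definite, because $u$ agrees with a Möbius map on a set of positive measure. Also $\operatorname{tr}B=1$.

Put $p=1-2/m$. Young's inequality $s^2\le p+\frac2ms^m$ and (2.2) give
$$A\le p(I-B)+\tfrac2nI.\tag{2.3}$$
Let $b_1,\dots,b_n$ be the eigenvalues of $B$. The min–max principle on the orthogonal complement of $1,f_1,\dots,f_{k-1}$ gives
$$\sum_{j=k}^{k+m}\frac1{\lambda_j}\ge\operatorname{tr}(A^{-1}B)\ge\sum_{i=1}^n\frac{b_i}{p(1-b_i)+2/n}\ge\frac nm.$$
The last step is Jensen's inequality. For $k\ge2$, property 3 shows that (2.2) is not an equality. Then neither is (2.3), and the middle inequality above is strict. ∎

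## 3. The upper bounds in Theorem 2

Fix $\ell$ and $\epsilon$, and let $1\le k\le m^{\ell-\epsilon}$. For part (a), take $\ell=2$ and $\epsilon=1$. Throughout this section $m$ is large, and all $o(\cdot)$ and $O(\cdot)$ estimates depend only on $\ell$ and $\epsilon$. Put
$$n=m+1,\qquad c=\frac{\epsilon}{8\ell},\qquad L=(\log m)^3,\qquad s_0=(\log m)^{-4}.$$
Scale $g\in[g_0]$ to have volume $\sigma_m$, and write $\mu=v_g/\sigma_m$ and $\lambda=\lambda_k(g)$. We must show that $\lambda\le(\ell+o(1))m$, and that $\lambda\le(2^{k/m}+o(1))m$ when $k\le m$. We may therefore assume $\lambda\ge m$.

The proof compares two estimates for the distance to a set of $e^{o(m)}$ points. Trial functions show that a large $\lambda$ forces this distance to be small on average. A volume count shows that it cannot be too small.

### 3.1. Choice of round metric

For a Möbius map $\gamma$, define $s_\gamma>0$ by $\gamma^*g_0=s_\gamma^2g$. Then $\int s_\gamma^md\mu=1$.

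**Lemma 5.** *There is a $\gamma$ with $\mu\{s_\gamma>s_0\}\ge e^{-5L}$.*

*Proof.* Let $X$ be a set of positive measure, and choose $\gamma$ with $\int_X\gamma\,d\mu=0$. With respect to normalized measure on $X$, some coordinate $\xi$ of $\gamma$ has mean zero and second moment at least $1/n$.

Since $|\xi|\le1$, the event $|\xi|\ge(2n)^{-1/2}$ has probability at least $1/(2n)$. After a possible change of sign, $\xi\ge(2n)^{-1/2}$ has probability at least $1/(4n)$. The event $\xi\le0$ has probability at least half the mean of $|\xi|$, hence at least $1/(2n)$.

Starting from $S^m$, split each set into these two subsets, for $D=\lceil\log_2(k+1)\rceil$ generations. We obtain at least $k+1$ sets $X_i$, each of measure at least $(4n)^{-D}\ge e^{-L}$. The family $\Gamma$ of Möbius maps used has at most $2k$ members. Distinct sets $X_i$ are at distance at least $(2n)^{-1/2}$ for the metric
$$\varrho(x,x')=\max_{\gamma\in\Gamma}|\gamma x-\gamma x'|.$$

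Put
$$S=\max_{\gamma\in\Gamma}s_\gamma,\qquad t_i=\sqrt{8n}\,\varrho(\cdot,X_i),\qquad\psi_i=(e^{-Lt_i}-e^{-L})_+.$$
The sets $\{\psi_i>0\}$ are disjoint, and $\int\psi_i^2d\mu\ge e^{-L}/2$. Moreover,
$$|d\psi_i|_g^2\le8nL^2S^2\min\{1,\ 2\psi_i^2+2e^{-2L}\}.$$

If the lemma fails, then $\mu\{S>s_0\}\le e^{-4L}$. Since $\int S^md\mu\le2k$, Hölder's inequality gives $\int_{\{S>s_0\}}S^2d\mu\le e^{-2L}$. Each $\psi_i$ then has Rayleigh quotient at most
$$8nL^2(2s_0^2+6e^{-L})=o(m).$$
This contradicts $\lambda\ge m$. ∎

Replace $g$ by $(\gamma^{-1})^*g$. From now on,
$$g=s^{-2}g_0,\qquad s^m\mu=\sigma,\qquad\mu\{s>s_0\}\ge e^{-5L}.\tag{3.1}$$

### 3.2. Weighted trial functions

Call a positive Lipschitz function $\phi$ a *weight* if $|d\log\phi|_{g_0}\le m^{1/4}$. Given a weight, let $\nu=\phi^2\mu/\int\phi^2d\mu$, and write $\mathbb E$ for integration against $\nu$. Note that
$$\nu\le e^{2\pi m^{1/4}}\mu.\tag{3.2}$$

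Let $f_0,\dots,f_{k-1}$ be the first $k$ eigenfunctions of $g$. Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ onto the span of the $f_j/\phi$. It acts componentwise on vector-valued functions.

Suppose $H$ is a vector-valued Lipschitz map with $|H|\le1$ and $|dH|^2_{g_0}\le N$, where $N\le\ell n$. Then $|d(\phi H)|_g\le\phi s(\sqrt N+m^{1/4})$. Expanding $\phi H$ in eigenfunctions gives
$$\mathbb E|H|^2\le\frac{N+o(m)}{\lambda}\,\mathbb Es^2+\|\Pi H\|^2_{L^2(\nu)}.\tag{3.3}$$

For any bounded measurable $H$ we also have
$$\|\Pi H\|^4_{L^2(\nu)}\le k\iint\langle H(y),H(y')\rangle^2\,d\nu(y)\,d\nu(y').\tag{3.4}$$
Indeed, $\|\Pi H\|^2$ is the integral of $\langle H(y),H(y')\rangle$ against the kernel of $\Pi$, and that kernel has $L^2$ norm $\sqrt k$.

**Lemma 6.** *Fix a weight, and let $V\subset\mathbb R^n$ be a subspace of dimension $d$, with orthogonal projection $P$. There is a finite set $T\subset V$ with $0\in T$ and $\log|T|=o(m)$ such that*
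$$\mathbb E\operatorname{dist}(Py,T)^2\le\frac{\ell d+o(m)}{\lambda}\,\mathbb Es^2+O(m^{-c/2}).$$

*Proof.* Put $t=m^{-1/2+c}$. For a finite symmetric set $\Theta$ of unit vectors in $V$, let $z=z(y)$ be the point nearest to $Py$ in the convex set
$$C_\Theta=\{z\in V:\ z\cdot\theta\le t\text{ for all }\theta\in\Theta\}.$$
Then $z$ is a 1-Lipschitz function of $Py$. Since $0\in C_\Theta$, we have $|z|\le1$ and $|Py-z|\le1$.

**Choice of $\Theta$.** We claim that $\Theta$ can be chosen with $|\Theta|\le2m^{2\ell+1}$ and
$$\nu\{|z\cdot\theta|>2t\}\le m^{-2\ell}\quad\text{for every unit vector }\theta\in V.\tag{3.5}$$
Start with $\Theta=\emptyset$. Whenever some $\theta$ violates (3.5), add $\pm\theta$ to $\Theta$. The new nearest point $z'$ lies in the old convex set, so
$$|Py-z'|^2\ge|Py-z|^2+|z-z'|^2.$$
On the offending event, $|z-z'|\ge t$. Thus each step increases $\mathbb E|Py-z|^2$ by at least $m^{-2\ell-1}$. This quantity never exceeds $1$, which proves the claim.

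**Choice of $T$.** The optimality conditions give $Py-z=\sum c_\theta\theta$ with $c_\theta\ge0$, where the sum runs over those $\theta\in\Theta$ with $z\cdot\theta=t$. Hence $t\sum c_\theta=(Py-z)\cdot z\le1$. So $Py-z$ lies in the convex hull of $t^{-1}(\Theta\cup\{0\})$.

We now use Maurey's sampling argument [Pi]. Let $T$ be the set of averages of $J=\lceil m^{1-c}\rceil$ elements of $t^{-1}(\Theta\cup\{0\})$, with repetitions allowed. Then $\log|T|=O(m^{1-c}\log m)=o(m)$. An average of $J$ independent samples with mean $Py-z$ has mean square error at most $t^{-2}/J\le m^{-c}$. Therefore
$$\operatorname{dist}(Py,T)\le|z|+m^{-c/2}.\tag{3.6}$$

**The trial map.** Let $H=|z|\,(z/|z|)^{\otimes\ell}$, with $H=0$ where $z=0$. As a function of $z$, this map has singular values $1$ radially and $\sqrt\ell$ tangentially. It is therefore $\sqrt\ell$-Lipschitz in $Py$, and $|dH|_{g_0}^2\le\ell d$.

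Put $H_1=H\,\mathbf 1_{\{|z|\ge m^{-c}\}}$. For each $y'$ with $z(y')\ne0$, apply (3.5) with $\theta=z(y')/|z(y')|$. It gives
$$|\langle H_1(y),H_1(y')\rangle|\le(2tm^c)^\ell$$
outside a set of $y$ of $\nu$-measure at most $m^{-2\ell}$. By (3.4),
$$\|\Pi H_1\|^4\le m^{\ell-\epsilon}\big(4^\ell m^{-\ell+4\ell c}+m^{-2\ell}\big)=O(m^{-\epsilon/2}).$$
Since $|H-H_1|\le m^{-c}$, we get $\|\Pi H\|=O(m^{-c})$. As $|H|=|z|$, the lemma follows from (3.3) and (3.6). ∎

### 3.3. A volume estimate

Let $\|\cdot\|_*$ be a norm on $\mathbb R^n$ whose unit ball has volume $\omega_n$, and suppose $\|y\|_*\le2|y|$. For a finite set $T\ni0$, put
$$\delta(y)=\frac2m+\min_{x\in T}\|y-x\|_*.$$

**Lemma 7.** *We have $\sigma\{\delta\le r\}\le2|T|r^n$ for all $r>0$. If $\log|T|=o(m)$, then for every weight*
$$\mathbb Es^2\le(1+o(1))\,\mathbb E\min_{x\in T}\|y-x\|_*^2+O(1/m).\tag{3.7}$$

*Proof.* The set $\{ay:\ y\in S^m,\ \delta(y)\le r,\ 1-1/m\le a\le1\}$ has volume at least $\frac12\omega_n\,\sigma\{\delta\le r\}$. It is covered by $|T|$ balls of $\|\cdot\|_*$-radius $r$. This proves the first claim. Consequently,
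$$\int\delta^{-m}d\sigma\le1+\int_0^1mr^{-m-1}\sigma\{\delta\le r\}\,dr\le1+2m|T|.$$
By (3.1) and (3.2), $\mathbb E(s/\delta)^m\le e^{o(m)}$. Hölder's inequality and the bounds $2/m\le\delta\le3$ now give
$$\mathbb Es^2\le\big(\mathbb E(s/\delta)^m\big)^{2/m}\big(\mathbb E\,\delta^{2m/(m-2)}\big)^{1-2/m}\le(1+o(1))\,\mathbb E\delta^2.$$
This implies (3.7). ∎

### 3.4. Choice of weight

The error terms in Lemmas 6 and 7 are absolute, so we need a weight for which $\mathbb Es^2$ dominates them.

**Lemma 8.** *Some weight satisfies $\mathbb Es^2\ge m^{-c/4}$.*

*Proof.* Suppose not. For every weight, Lemma 6 with $V=\mathbb R^n$ then gives a set $T$ with
$$\mathbb E\operatorname{dist}(y,T)^2=O(m^{-c/4})=o(s_0^2).$$
The function $\chi=\min\{1,\frac12+\operatorname{dist}(y,T)/s_0\}$ satisfies
$$\mathbb E\chi^2=\tfrac14+o(1)<e^{-1},\qquad|d\log\chi|_{g_0}\le2/s_0.$$

Start with $\phi=1$, and replace $\phi$ by $\phi\chi$ a total of $\lceil6L\rceil$ times, recomputing $T$ each time. Every function obtained is a weight, because $2\lceil6L\rceil/s_0\le m^{1/4}$. The final one satisfies $\int\phi^2d\mu\le e^{-6L}$.

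On the other hand, $\phi=1$ outside the $s_0/2$-neighbourhood $U$ of a set of $e^{o(m)}$ points. By (3.1) and the first claim of Lemma 7,
$$\mu(U\cap\{s>s_0\})\le s_0^{-m}\sigma(U)\le e^{o(m)}2^{-m}.$$
Hence $\int\phi^2d\mu\ge e^{-5L}-e^{o(m)}2^{-m}>e^{-6L}$, a contradiction. ∎

### 3.5. Conclusion

Use the weight from Lemma 8. All absolute error terms are then $o(\mathbb Es^2)$.

For (b), take $V=\mathbb R^n$ and $\|\cdot\|_*=|\cdot|$. Lemma 6 and (3.7) give
$$(1-o(1))\,\mathbb Es^2\le\frac{(\ell+o(1))m}{\lambda}\,\mathbb Es^2.$$
So $\lambda\le(\ell+o(1))m$.

For (a), let $V$ be a $k$-dimensional subspace containing the vectors $\int\phi f_j\,y\,d\mu$ for $0\le j<k$. Then $H=y-Py$ satisfies $\Pi H=0$, and (3.3) gives
$$\mathbb E|y-Py|^2\le\frac{n-k+o(m)}{\lambda}\,\mathbb Es^2.$$
Take $T\subset V$ from Lemma 6 with $\ell=2$, and use the norm
$$\|y\|_*^2=2^{k/n}\big(\tfrac12|Py|^2+|y-Py|^2\big).$$
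This quadratic form has determinant $1$, so (3.7) applies. It gives
$$(1-o(1))\,\mathbb Es^2\le2^{k/n}\,\frac{\frac12\cdot2k+(n-k)+o(m)}{\lambda}\,\mathbb Es^2.$$
Thus $\lambda\le(2^{k/m}+o(1))m$. Since $m\sigma_m^{2/m}\to2\pi e$, both upper bounds follow. ∎

## 4. The lower bounds in Theorem 2

**Proposition 9.** *There is an absolute constant $c_0>0$ such that, for $11\le k\le m$,*
$$\Lambda_k(m)^{m/2}\ge c_0\,k^{-1}2^{k/2}\,m^{m/2}\sigma_m.$$

In particular, any replacement for $2^{k-1}$ in Theorem 1 that is independent of $m$ must grow exponentially in $k$.

*Proof.* Put $d=k-1\ge10$ and $q=m-d\ge1$. The product $\mathbb H^d\times S^q$ is conformal to $\mathbb R^m\setminus\mathbb R^{d-1}$, and hence to an open subset of $S^m$. Let $\Omega=B_R\times S^q$, where $B_R$ is a hyperbolic ball with $\sinh^2R=2d/q$.

We claim that $\Omega$ has at most $k$ Neumann eigenvalues below $q$. Separate variables. Such an eigenfunction must be constant on $S^q$, because $\lambda_1(S^q)=q$. Its angular degree on $S^{d-1}$ must be $0$ or $1$, because higher degrees contribute at least $2d/\sinh^2R=q$. This leaves $1+d=k$ spherical harmonics.

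The radial weight $w=\sinh^{d-1}r$ satisfies $w'\ge\beta w$, where $\beta=(d-1)\coth R$. If $f(R)=0$, then
$$\beta\int f^2w\le-2\int ff'w\le2\Big(\int f^2w\Big)^{1/2}\Big(\int f'^2w\Big)^{1/2}.$$
So the radial Rayleigh quotient is at least $\beta^2/4\ge(d-1)^2q/(8d)\ge q$ on a subspace of codimension one. Each of the $k$ harmonics thus contributes at most one eigenvalue below $q$. This proves the claim.

Next we shrink the complement of $\Omega$, a device of Colin de Verdière [CdV]. Extend the product metric on $\overline\Omega$ to a smooth metric $h\in[g_0]$. Choose a smooth function $\rho$ with $\eta\le\rho\le1$, with $\rho=1$ on $\Omega$, and with $\|\rho^m\|_{L^{m/2}(\Omega^c)}\le C\eta^m$. Let $\mathcal E$ be the Dirichlet energy of $\rho^2h$. The Sobolev and Poincaré inequalities for $h$ give
$$\int_{\Omega^c}\rho^mu^2\le C\eta^m\Big(\int_{S^m}|du|^2+\int_\Omega u^2\Big)\le C\eta^2\mathcal E(u)+C\eta^m\int_\Omega u^2,$$
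with $C$ independent of $\eta$. By the claim, $\mathcal E(u)\ge q\int_\Omega u^2$ on a subspace of codimension at most $k$. Letting $\eta\to0$ gives $\Lambda_k(m)\ge q\operatorname{Vol}(\Omega)^{2/m}$.

Finally, $\operatorname{Vol}(B_R)\ge\omega_d\sinh^dR/\cosh R$. Hence
$$\Lambda_k(m)^{m/2}\ge q^{q/2}\sigma_q\cdot\frac{2^{d/2}\,d^{d/2}\omega_d}{\sqrt{1+2d}}.$$
Stirling's formula gives $j^{j/2}\sigma_j\asymp(2\pi e)^{j/2}$ and $j^{j/2}\omega_j\asymp j^{-1/2}(2\pi e)^{j/2}$ for all $j\ge1$, with absolute constants. The proposition follows. ∎

Proposition 9 gives the lower bound in (a) for $k\ge11$. For $k\le10$, use $\Lambda_k\ge\Lambda_1$.

In (b), the case $\ell=1$ follows from $\Lambda_k\ge\Lambda_1$, and the case $\ell=2$ from $\Lambda_k\ge\Lambda_m$. For $\ell\ge3$, the spherical harmonics of degree less than $\ell$ span a space of dimension $(1+o(1))m^{\ell-1}/(\ell-1)!\le k$. Hence $\lambda_k(g_0)\ge\ell m$. This completes the proof of Theorem 2. ∎

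## 5. Three spheres are not optimal: proof of Theorem 3

By (1.2), it suffices to treat $k=3$. Fix $m\ge20$. In this section, asymptotic notation refers to a parameter $\varepsilon\to0$.

We join three spheres in a cycle through small holes. Crossing a neck reverses one coordinate. Since the cycle is odd, linear functions of that coordinate cannot match across all three necks. The resulting energy cost outweighs the losses caused by the holes.

### 5.1. The gluing

In $\mathbb R^m$, put
$$K=\overline B(e_1/2,1)\cup\overline B(-e_1/2,1),\qquad D=\mathbb R^m\setminus K.$$
Write $\bar x$ for the reflection of $x$ in $\{x_1=0\}$, and $\xi$ for the outward unit normal of $K$. Then $\partial K=\Sigma\cup\bar\Sigma$, where $\bar\Sigma$ is the mirror image of
$$\Sigma=\{e_1/2+\xi:\ |\xi|=1,\ \xi_1\ge-\tfrac12\}.$$

Along the common edge, the two normals have inner product $1/2$. A Möbius map sending a point of the edge to infinity therefore takes $D\cup\{\infty\}$ to a wedge of angle $2\pi/3$. It takes $x\mapsto\bar x$ to reflection in the bisector of the wedge. Three rotated copies of this wedge fill space. Thus $S^m$ is conformally the union of three copies of $\overline D\cup\{\infty\}$, indexed by $j\in\mathbb Z/3$, with $x\in\Sigma$ in copy $j$ glued to $\bar x$ in copy $j+1$.

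Define the inverse stereographic projection
$$y^\varepsilon(x)=(y_0,\dots,y_m)=\frac{(1-\varepsilon^2|x|^2/4,\ \varepsilon x)}{1+\varepsilon^2|x|^2/4}.$$
It identifies each copy with the closure of $\Omega_\varepsilon=S^m\setminus y^\varepsilon(K)$. Give each copy the metric
$$(1+\varepsilon^mh)^2g_0,\qquad h=\sum_{i=0}^mh_iy_i^2,\qquad\sum_ih_i=0,$$
where the constants $h_i$ will be chosen later. This metric is even in $y_1$. The three copies therefore define a conformal metric $g_\varepsilon$ on $S^m$ with continuous positive conformal factor. By uniform approximation of that factor, $\bar\lambda_3(g_\varepsilon)\le\Lambda_3(m)$.

### 5.2. Estimates near the hole

Put $\kappa_0=\frac34(m-2)$ and
$$Q(u)=\int_{\Omega_\varepsilon}(|du|^2-mu^2)\,dv_{g_0}.$$

**Lemma 10.** *Fix $0<\kappa<\kappa_0$. There is $c_1>0$ such that the following holds for small $\varepsilon$. If $v\in H^1(\Omega_\varepsilon)$ is $L^2$-orthogonal to $1,y_0,\dots,y_m$, and $w=\varepsilon^{-1}v\circ y^\varepsilon$, then*
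$$Q(v)\ge(\kappa+c_1)\,\varepsilon^m\int_{\partial K}w^2+c_1\|v\|^2_{H^1}.$$

*Proof.* We first prove an exterior trace inequality. The function
$$G=|x-e_1/2|^{2-m}+|x+e_1/2|^{2-m}$$
is positive and harmonic on $D$. On $\Sigma$, put $\zeta=|\xi+e_1|^{2-m}\le1$. Since $(\xi+e_1)\cdot\xi=\frac12|\xi+e_1|^2$, we have
$$-\frac{\partial_\xi G}{G}=(m-2)\frac{1+\zeta/2}{1+\zeta}\ge\kappa_0.$$
The same holds on $\bar\Sigma$ by symmetry. Expanding $\int_D|dV-V\,dG/G|^2\ge0$ and integrating by parts gives
$$\int_D|dV|^2\ge\kappa_0\int_{\partial K}V^2.\tag{5.1}$$
This holds first for $V$ of bounded support. By cutting off, it holds whenever $dV\in L^2(D)$ and $V\in L^{2m/(m-2)}(D)$.

There are extension operators $H^1(\Omega_\varepsilon)\to H^1(S^m)$ bounded independently of $\varepsilon$. To construct them, subtract the mean on the connected Lipschitz domain $B(0,2)\setminus K$, apply a fixed extension operator, and add the mean back. The resulting gradient bound is invariant under scaling.

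We claim that $\int|dv|^2\ge2m\int v^2$ for small $\varepsilon$. Otherwise, extensions of normalized counterexamples would have a weak limit of unit $L^2$ norm and energy at most $2m$, orthogonal to all affine functions. This is impossible, since the next round eigenvalue is $2m+2$. The claim implies
$$Q(v)\ge\tfrac14\|v\|^2_{H^1}.\tag{5.2}$$

Now fix $\kappa'\in(\kappa,\kappa_0)$. We claim that, for small $\varepsilon$,
$$Q(v)\ge\kappa'\varepsilon^m\int_{\partial K}w^2.\tag{5.3}$$
If not, take counterexamples along a sequence $\varepsilon\to0$, normalized so that $V=\varepsilon^{m/2}w$ has $\int_{\partial K}V^2=1$. By (5.2), a subsequence of the extended functions $v$ converges weakly in $H^1(S^m)$ to some $v_*$ of mean zero.

By scaling and the Sobolev inequality, we may also assume that $V$ converges weakly in each $H^1(B(0,R)\setminus K)$ to a function $V_*$ to which (5.1) applies. Compactness of the trace gives $\int_{\partial K}V_*^2=1$.

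Apply lower semicontinuity on two disjoint regions: $y^\varepsilon(B(0,R)\setminus K)$, and the complement of a fixed small cap around the hole. Letting $R\to\infty$ and shrinking the cap gives
$$\kappa'\ge\int_{S^m}(|dv_*|^2-mv_*^2)+\int_D|dV_*|^2\ge\kappa_0.$$
This contradiction proves (5.3). A convex combination of (5.2) and (5.3) proves the lemma. ∎

**Lemma 11.** *For $m\ge20$, we have $\mathcal I:=\min_{c\in\mathbb R}\int_\Sigma(\xi_1-c)^2\ge0.92\,\omega_m$.*

*Proof.* The first coordinate $t$ of a uniform point of $S^{m-1}$ has density $c_m(1-t^2)^{(m-3)/2}$, where
$$c_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m-1)/2)}\le\sqrt{\frac{m-1}{2\pi}}.$$
Let $p_i$ be the expectation of $t^i\mathbf 1_{\{t>1/2\}}$. Direct integration gives
$$mp_1\le\frac{m(3/4)^{(m-1)/2}}{\sqrt{2\pi(m-1)}}<0.12.$$
Here the middle expression decreases for $m\ge20$ and equals $0.1190\ldots$ at $m=20$. Also $p_0\le2p_1$, and integration by parts gives
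$$p_2\le\frac{p_1}2+\frac{3p_0}{4(m-1)}\le0.6\,p_1.$$
Since $|S^{m-1}|=m\omega_m$, we conclude that
$$\frac{\mathcal I}{\omega_m}=1-mp_2-\frac{mp_1^2}{1-p_0}\ge1-0.12\,(0.6+0.007)>0.92.\qquad∎$$

### 5.3. The cost of the odd cycle

A function $u\in H^1(S^m)$ gives three functions $u_j$ on $\Omega_\varepsilon$. Require the $L^2(\Omega_\varepsilon,g_0)$-projection of each $u_j$ onto the affine functions to have zero constant term. These three conditions define a subspace $\mathcal H$ of codimension at most $3$.

For $u\in\mathcal H$, write
$$u_j=l_j+v_j,\qquad l_j=\sum_{i=0}^ma_{ji}y_i,$$
with $v_j$ and $w_j$ as in Lemma 10. Put $a_j'=(a_{j1},\dots,a_{jm})$ and $|a|^2=\sum_{j,i}a_{ji}^2$.

Each $l_j$ is an eigenfunction of the round sphere with eigenvalue $m$. Hence
$$Q(l_j)=\varepsilon^m|K|\,(ma_{j0}^2-|a_j'|^2)+o(\varepsilon^m)|a|^2.$$
By Green's formula, the cross term in $Q(l_j+v_j)$ is
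$$2\varepsilon^m\int_{\partial K}w_j\big(-a_j'\cdot\xi+O(\varepsilon|a|)\big).$$
Set $z_j=w_j-\kappa^{-1}a_j'\cdot\xi$. Apply Lemma 10 and complete the square. The term $c_1\varepsilon^m\int w_j^2$ absorbs the error in the cross term, and we obtain
$$\begin{aligned}Q(u_j)\ge\ &\varepsilon^m\Big[|K|(ma_{j0}^2-|a_j'|^2)-\frac1\kappa\int_{\partial K}(a_j'\cdot\xi)^2+\kappa\int_{\partial K}z_j^2\Big]\\&+c_1\|v_j\|_{H^1}^2-o(\varepsilon^m)|a|^2.\end{aligned}\tag{5.4}$$

For $x=e_1/2+\xi\in\Sigma$, the gluing gives $u_j(y^\varepsilon(x))=u_{j+1}(y^\varepsilon(\bar x))$. Since $y^\varepsilon(x)=(1,\varepsilon x)+O(\varepsilon^2)$, there are numbers $C_j$, independent of $x$, such that
$$z_j(x)-z_{j+1}(\bar x)=C_j-(1+\kappa^{-1})\big(a_j'-\overline{a_{j+1}'}\big)\cdot\xi+O(\varepsilon|a|).$$
The first component of $a_j'-\overline{a_{j+1}'}$ is $a_{j1}+a_{j+1,1}$. The functions $\xi_2,\dots,\xi_m$ are orthogonal to $1$ and $\xi_1$ in $L^2(\Sigma)$. Therefore
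$$\begin{aligned}\sum_j\int_{\partial K}z_j^2&\ge\frac12\sum_j\int_\Sigma\big(z_j(x)-z_{j+1}(\bar x)\big)^2\\&\ge\frac{(1+\kappa^{-1})^2}{2}\,\mathcal I\sum_j(a_{j1}+a_{j+1,1})^2-o(1)|a|^2.\end{aligned}$$
Because the cycle has length three,
$$\sum_j(a_{j1}+a_{j+1,1})^2=\sum_ja_{j1}^2+\Big(\sum_ja_{j1}\Big)^2\ge\sum_ja_{j1}^2.$$

The functions $\xi_1,\dots,\xi_m$ are mutually orthogonal on $\partial K$. Summing (5.4) over $j$ thus gives
$$\sum_jQ(u_j)\ge\varepsilon^m\sum_{j,i}\big(q_i-o(1)\big)a_{ji}^2+c_1\sum_j\|v_j\|^2_{H^1},\tag{5.5}$$
where $q_0=m|K|$ and, for $i\ge1$,
$$q_i=-|K|-\frac1\kappa\int_{\partial K}\xi_i^2+\delta_{i1}\frac{(\kappa+1)^2}{2\kappa}\,\mathcal I.$$
In particular,
$$\sum_{i=0}^mq_i=\frac{(\kappa+1)^2}{2\kappa}\,\mathcal I-\frac{|\partial K|}{\kappa}.$$

We have $|K|\le2\omega_m$ and $|\partial K|\le2m\omega_m$. For $m\ge20$ we also have $(\kappa_0+1)^2/(2\kappa_0)>7.75$ and $2m/\kappa_0<3$. Fix $\kappa$ close enough to $\kappa_0$ that both inequalities persist. Lemma 11 then gives
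$$\sum_iq_i\ge(7.75\cdot0.92-3)\,\omega_m=4.13\,\omega_m>2|K|.\tag{5.6}$$

### 5.4. Choice of $h$

It remains to spread the gain in (5.6) evenly over all coordinates. Choose $b$ with
$$2|K|<b\,\sigma_m<\sum_iq_i,$$
and let
$$Q_\varepsilon(u)=\int_{\Omega_\varepsilon}\Big[(1+\varepsilon^mh)^{m-2}|du|^2-(m+b\varepsilon^m)(1+\varepsilon^mh)^mu^2\Big]dv_{g_0}.$$
Expand in $\varepsilon^m$, and bound the mixed terms using
$$2\varepsilon^m|a|\,\|v_j\|_{H^1}\le\varepsilon^{m+1}|a|^2+\varepsilon^{m-1}\|v_j\|_{H^1}^2.$$
This gives
$$\begin{aligned}Q_\varepsilon(u_j)-Q(u_j)=\ &\varepsilon^m\int_{S^m}\Big[h\big((m-2)|dl_j|^2-m^2l_j^2\big)-b\,l_j^2\Big]\\&+o(\varepsilon^m)|a|^2+o(1)\|v_j\|^2_{H^1}.\end{aligned}$$
Since $\sum h_i=0$ and $|dl_j|^2=\sum_ia_{ji}^2-l_j^2$, the integral equals
$$-\sum_i\Big(A_mh_i+\frac{b\sigma_m}{m+1}\Big)a_{ji}^2,\qquad A_m=\frac{2(m^2+m-2)\sigma_m}{(m+1)(m+3)}.$$

Let $\bar q=\frac1{m+1}\sum_iq_i$, and choose $h_i=(q_i-\bar q)/A_m$. These numbers sum to zero. By (5.5), for small $\varepsilon$ and all $u\in\mathcal H$,
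$$\sum_jQ_\varepsilon(u_j)\ge\varepsilon^m\Big(\bar q-\frac{b\sigma_m}{m+1}-o(1)\Big)|a|^2\ge0.$$
The max–min principle gives $\lambda_3(g_\varepsilon)\ge m+b\varepsilon^m$. The volume of $g_\varepsilon$ is $3\big(\sigma_m-|K|\varepsilon^m+o(\varepsilon^m)\big)$. Hence
$$\bar\lambda_3(g_\varepsilon)\ge m(3\sigma_m)^{2/m}\Big(1+\frac{b\sigma_m-2|K|}{m\sigma_m}\,\varepsilon^m+o(\varepsilon^m)\Big).$$
For small $\varepsilon$ this exceeds $m(3\sigma_m)^{2/m}$. The upper bound for $\Lambda_3(m)$ follows from Theorem 1. ∎
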